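# On Linear Forms in Hecke Eigenvalues over Primes in Short Intervals

Claude

*Autonomous unpublished manuscript*

**Abstract:** We evaluate the mean square, over the primes of an interval $(x,x+x^{1-\theta}]$, of an arbitrary linear form in the Hecke eigenvalues of all cuspidal representations of degree at most $n$ and conductor at most $x^\theta$. The result is unconditional, and the error is relative even when exceptional zeros are present. In particular, these eigenvalues are linearly independent on every such interval. For the modular group, we show that every non-zero real linear form takes each sign at a positive proportion of these primes, in every reduced residue class of modulus at most $x^\theta$. We also obtain Hoheisel's asymptotic formula, with $\theta$ fixed, whenever the largest coefficient is small compared with the norm. For a single eigenform that asymptotic formula remains open. All constants are effectively computable.

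## 1. Introduction

We fix a number field $F$ and an integer $n\ge1$, on which all constants may depend. Let $\mathfrak F(Q)$ be the set of unitary cuspidal automorphic representations of the groups $\mathrm{GL}_m(\mathbb A_F)$, $1\le m\le n$, whose analytic conductor is at most $Q$ and whose central character is trivial on the diagonally embedded positive reals. Throughout, $Q$ exceeds a large constant and $\mathcal L=\log Q$. The letters $c$ and $C$ denote small and large positive constants, which may change from line to line.

For $\pi\in\mathfrak F(Q)$, let $a_\pi(\mathfrak p^k)$ be the sum of the $k$-th powers of the local roots of $L(s,\pi)$ at $\mathfrak p$. Thus $\lambda_\pi(\mathfrak p)=a_\pi(\mathfrak p)$ is the normalised Hecke eigenvalue. We write $L_{\pi\sigma}(s)$ for the Rankin–Selberg $L$-function $L(s,\pi\times\tilde\sigma)$ without its $\Gamma$-factors, and $\rho=\beta+i\gamma$ for its non-trivial zeros.

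The intervals $(x,x+y]$ that we consider, and the size of our errors, are given by
$$
x\ge Q^A,\qquad x/Q\le y\le x,\qquad \Delta=x^{-c/\mathcal L}+Q^{-1},\tag{1.1}
$$
where $A$ is a large constant. The typical case is $Q=x^\theta$, $y=x^{1-\theta}$, in which $\Delta=e^{-c/\theta}+x^{-\theta}$.

Motohashi [17] proved that the squared eigenvalues of one Maass form have mean value $1+O(e^{-c/\theta})$ over the primes of such an interval. Our main result treats all representations, and all their linear combinations, at once.

**Theorem 1.** *There are constants $A,B,c>0$ with the following property. To each $Q$ are attached a possibly empty set $\mathcal E\subseteq\mathfrak F(Q)$, an involution $\pi\mapsto\pi^*$ of $\mathcal E$, and zeros $\rho_\pi$ of $L_{\pi\pi^*}(s)$ with $\rho_{\pi^*}=\overline{\rho_\pi}$, such that under (1.1), uniformly for all complex vectors $b=(b_\pi)$,*
$$
\sum_{x<\mathrm N\mathfrak p\le x+y}\Big|\sum_{\pi\in\mathfrak F(Q)}b_\pi\lambda_\pi(\mathfrak p)\Big|^2\log \mathrm N\mathfrak p=\big(1+O(\Delta)\big)M(b).\tag{1.2}
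$$
*Here, with $\|b\|^2=\sum|b_\pi|^2$,*
$$
M(b)=\int_x^{x+y}\Big(\|b\|^2-\sum_{\pi\in\mathcal E}b_\pi\overline{b_{\pi^*}}\,u^{\rho_\pi-1}\Big)du,\qquad
Q^{-B}y\|b\|^2\le M(b)\le2y\|b\|^2.\tag{1.3}
$$

No form of the Ramanujan conjecture, of functoriality or of self-duality is assumed. The admissible exponent $\theta$ does not depend on the number of representations occurring in the linear form.

**Corollary.** *Assume (1.1). If $b\neq0$, then $\sum b_\pi\lambda_\pi(\mathfrak p)\ne0$ for more than $x^{1/(n^2+1)}$ primes with $x<\mathrm N\mathfrak p\le x+y$. In particular, two isobaric sums of members of $\mathfrak F(Q)$, of any lengths, are isomorphic if their Hecke eigenvalues agree at all but $x^{1/(n^2+1)}$ of these primes.*

More can be said for the modular group. Let $F=\mathbb Q$, and let $V,W$ run over the Hecke eigen cusp forms for $\mathrm{PSL}(2,\mathbb Z)$, Maass or holomorphic, of analytic conductor at most $Q$. Write $\tau_V(p)$ for their normalised eigenvalues. Given $q\le Q$ and $(\ell,q)=1$, let $\mathcal P$ be the set of primes $p\equiv\ell \pmod q$ in $(x,x+y]$, and put
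$$
\Theta=\sum_{p\in\mathcal P}\log p,\qquad \langle h\rangle=\frac1\Theta\sum_{p\in\mathcal P}h(p)\log p .
$$

**Theorem 2.** *Assume (1.1), with suitable absolute constants. Then $\Theta>0$ and*
$$
\sum_{V,W}\big|\langle\tau_V\tau_W\rangle-\delta_{VW}\big|\ll\Delta.\tag{1.4}
$$
*Consequently every linear form $\Phi(p)=\sum b_V\tau_V(p)$ satisfies*
$$
\langle|\Phi|^2\rangle=\|b\|^2+O\big(\Delta\max_V|b_V|^2\big).\tag{1.5}
$$
*If $b$ is real and non-zero, then each of the inequalities $\Phi(p)>c\|b\|$ and $\Phi(p)<-c\|b\|$ holds for at least $c|\mathcal P|$ primes of $\mathcal P$.*

Thus the error bound of [17] for one form holds for the total error over all pairs of forms. Take $q=1$ and $Q=x^\theta$, with $\theta$ small and fixed. Then (1.5) and Hoheisel's theorem [9] give
$$
\sum_{x<p\le x+x^{1-\theta}}|\Phi(p)|^2\sim\|b\|^2\,\frac{x^{1-\theta}}{\log x}\qquad\text{whenever}\qquad \frac{\max|b_V|}{\|b\|}\to0.\tag{1.6}
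$$
This applies, for example, to the trace of the Hecke operator on any set of eigenforms whose cardinality tends to infinity, however slowly.

A general Rankin–Selberg $L$-function is not known to have a zero-free region of the classical shape. The family $\{L_{\pi\sigma}\}$ may therefore have many exceptional zeros, not necessarily real, and each makes the form $M(b)$ almost degenerate. We deal with them by the following estimate.

**Theorem 3.** *Let $E\ge2$ be a constant and $T=Q^E$. There are constants $a,\omega>0$ such that, for each $\pi\in\mathfrak F(Q)$, the product $\prod_{\sigma\in\mathfrak F(Q)}L_{\pi\sigma}(s)$ has at most one zero, counted with multiplicity, in*
$$
\mathrm{Re}\, s>1-a/\mathcal L,\qquad|\mathrm{Im}\, s|\le T.\tag{1.7}
$$
*If it exists, call it $\rho_\pi=\beta_\pi+i\gamma_\pi$ and put $\eta_\pi=(1-\beta_\pi)\mathcal L$; otherwise put $\eta_\pi=1$. Then, for $\frac12\le\alpha\le1$, the number $N^*_\pi(\alpha)$ of the other non-trivial zeros of the product with $\beta\ge\alpha$, $|\gamma|\le T$ satisfies*
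$$
N_\pi^*(\alpha)\ll\eta_\pi Q^{\omega(1-\alpha)}.\tag{1.8}
$$

Without the factor $\eta_\pi$, the bound (1.8) is due to Pascadi–Thorner [18], and their theorem is an essential input here. Earlier work is discussed further in Section 5.

## 2. Rankin–Selberg *L*-functions

We write
$$
-\frac{L'_{\pi\sigma}}{L_{\pi\sigma}}(s)=\sum_{\mathfrak n}\Lambda_{\pi\sigma}(\mathfrak n)\,\mathrm N\mathfrak n^{-s},\qquad \mathrm{Re}\, s>1,
$$
and put $\kappa=2/(n^2+1)$. We shall use the following known facts, for $\pi,\sigma\in\mathfrak F(Q)$.

(a) *Analytic properties* (see [10], [22], [23]). The function $(s-1)^{\delta_{\pi\sigma}}L_{\pi\sigma}(s)$ is entire of order one and does not vanish for $\mathrm{Re}\,s\ge1$. There is a functional equation of the usual type with analytic conductor at most $Q^C$, and $L_{\sigma\pi}(s)=\overline{L_{\pi\sigma}(\bar s)}$. The trivial zeros lie in $\mathrm{Re}\,s\le1-\kappa$, on $O(1)$ horizontal progressions of step $1$ or $2$. At prime powers,
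$$
|a_\pi(\mathfrak n)|^2\ll \mathrm N\mathfrak n^{1-\kappa},\qquad \Lambda_{\pi\sigma}(\mathfrak n)\ll\Lambda(\mathfrak n)\,\mathrm N\mathfrak n^{1-\kappa}.\tag{2.1}
$$
If $\mathfrak n$ is prime to both conductors, then $\Lambda_{\pi\sigma}(\mathfrak n)=\Lambda(\mathfrak n)a_\pi(\mathfrak n)\overline{a_\sigma(\mathfrak n)}$.

(b) *Positivity.* For each $\mathfrak n$, ramified or not, the matrix $(\Lambda_{\pi\sigma}(\mathfrak n))$ is positive semi-definite. Indeed, by [8, Lemma a], the coefficients of $-(L'/L)(s,\Pi\times\tilde\Pi)$ are non-negative for any isobaric sum $\Pi$ of unitary cuspidal representations. This is the required positivity on the vectors $(k_\pi \mathrm N\mathfrak n^{it_\pi})$ with integers $k_\pi\ge0$ and real $t_\pi$, and the multiples of these vectors are dense.

(c) *Zero-free regions.* By Brumley [4], every zero of $L_{\pi\sigma}$ satisfies
$$
1-\beta\ge\big(Q(|\gamma|+2)\big)^{-C}.\tag{2.2}
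$$
By Humphries–Thorner [10], $L_{\pi\pi}$ has at most one zero with $\beta>1-c/\log(Q(|\gamma|+2))$, and such a zero is real and simple.

(d) *Density.* By Pascadi–Thorner [18], we have $|\mathfrak F(Q)|\le Q^{2n+1}$. Moreover, if $N_{\pi\sigma}(\alpha,T)$ counts the zeros of $L_{\pi\sigma}$ with $\beta\ge\alpha$ and $|\gamma|\le T$, then for $T\ge1$ and $\frac12\le\alpha\le1$,
$$
\sum_{\sigma\in\mathfrak F(Q)}N_{\pi\sigma}(\alpha,T)\ll\big(QT^{[F:\mathbb Q]}\big)^{543n^3(1-\alpha)}.\tag{2.3}
$$

From now on $T=Q^E$. Hadamard factorisation of the completed function [11, Theorem 5.6] gives, for $1<\mathrm{Re}\,s\le2$ and $|\mathrm{Im}\,s|\le2T$,
$$
-\mathrm{Re}\,\frac{L'_{\pi\sigma}}{L_{\pi\sigma}}(s)=\mathrm{Re}\,\frac{\delta_{\pi\sigma}}{s-1}-\sum_\rho\mathrm{Re}\,\frac1{s-\rho}+O(\mathcal L),\tag{2.4}
$$
and every term of the sum is positive. We also factorise $(s-1)^{\delta_{\pi\sigma}}L_{\pi\sigma}(s)$ itself and differentiate. For $m\ge2$ and $\mathrm{Re}\,s>1$ this gives
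$$
\frac1{(m-1)!}\sum_{\mathfrak n}\Lambda_{\pi\sigma}(\mathfrak n)\frac{(\log \mathrm N\mathfrak n)^{m-1}}{\mathrm N\mathfrak n^{s}}=\frac{\delta_{\pi\sigma}}{(s-1)^m}-\sum_w\frac1{(s-w)^m},\tag{2.5}
$$
where $w$ runs over all zeros, the trivial ones included.

**Lemma 1.** *For every sufficiently small constant $a>0$ and every $\pi\in\mathfrak F(Q)$, the product $\prod_\sigma L_{\pi\sigma}(s)$ has at most one zero in the region (1.7).*

*Proof.* Let $a=\varepsilon^2$ and $r=\varepsilon/\mathcal L$, with $\varepsilon$ small. By (b), there are vectors $v(\sigma,t)$ in a Hilbert space with inner products
$$
\big(v(\sigma,t),v(\sigma',t')\big)=-r\,\frac{L'_{\sigma\sigma'}}{L_{\sigma\sigma'}}\big(1+r+i(t'-t)\big).
$$
Put $P(t)=r^2/(r^2+t^2)$. For $|t|,|t'|\le T$, formula (2.4) gives
$$
\mathrm{Re}\,\big(v(\sigma,t),v(\sigma',t')\big)\le\delta_{\sigma\sigma'}P(t'-t)-\sum_\rho P(t'-t-\gamma)+O(\varepsilon),\tag{2.6}
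$$
where the sum is over any set of at most two zeros of $L_{\sigma\sigma'}$ in (1.7). In particular, all these vectors have length at most $1+O(\varepsilon)$.

Suppose that the product has two zeros $\rho_1,\rho_2$ in (1.7), belonging to $L_{\pi\sigma_1}$ and $L_{\pi\sigma_2}$. Put $v_0=v(\pi,0)$ and $v_j=v(\sigma_j,\gamma_j)$. By (c) we may assume that $\sigma_2\ne\pi$. Then $\mathrm{Re}\,(v_0,v_2)\le-1+O(\varepsilon)$, so $\|v_0\|\ge1-O(\varepsilon)$. If $\sigma_1=\pi$, then $\rho_1$ is real by (c), and (2.6) gives $\|v_0\|^2\ll\varepsilon$, which is impossible.

Hence $\sigma_1\neq\pi$ as well, and $\|v_0+v_j\|^2\ll\varepsilon$ for $j=1,2$. It follows that $\mathrm{Re}\,(v_1,v_2)\ge1-O(\sqrt\varepsilon)$. By (2.6), this forces $\sigma_1=\sigma_2$ and $P(\gamma_1-\gamma_2)\ge1-O(\sqrt\varepsilon)$. Using both zeros in (2.6), we now get $\mathrm{Re}\,(v_0,v_1)\le-2+O(\sqrt\varepsilon)$. This contradicts the Cauchy–Schwarz inequality. ∎

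We let $\mathcal E$ be the set of $\pi$ for which the zero $\rho_\pi$ exists, and let $\pi^*$ be the representation with $L_{\pi\pi^*}(\rho_\pi)=0$. Since $L_{\pi^*\pi}(\overline{\rho_\pi})=0$, Lemma 1 shows that $\pi^{**}=\pi$ and $\rho_{\pi^*}=\overline{\rho_\pi}$.

**Lemma 2.** *If $1/\mathcal L\le r\le1$ and $|t|\le2T$, then, with $w$ running over all zeros of $L_{\pi\sigma}$,*
$$
\sum_w\frac{r^2}{|1+r+it-w|^2}\ll r\mathcal L.\tag{2.7}
$$

*Proof.* By (2.4), we have $\sum\Lambda_{\pi\pi}(\mathfrak n)\mathrm N\mathfrak n^{-1-r}\ll\mathcal L$, and likewise for $\sigma$. Hence (b) gives $(L'_{\pi\sigma}/L_{\pi\sigma})(s)\ll\mathcal L$ at $s=1+r+it$. Applying (2.4) again,
$$
\sum_\rho\frac r{|s-\rho|^2}\le\sum_\rho\mathrm{Re}\,\frac1{s-\rho}\ll\mathcal L .
$$
By (a), the trivial zeros contribute $O(1)$ to (2.7). ∎

## 3. Power sum and sieve tools

We quote two inequalities from [15, pp. 94, 173]. The first is due to Sós and Turán, and the second to Lagarias, Montgomery and Odlyzko.

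**Lemma 3.** *Let $z_1\ne0$ have the largest modulus among the complex numbers $z_1,z_2,\dots$*

(i) *If there are at most $K$ of them, then $|\sum z_\nu^m|\ge(|z_1|/50)^m$ for some integer $m\in[K,2K]$.*

(ii) *If $S=\sum|z_\nu|/|z_1|$ is finite, then $\mathrm{Re}\sum z_\nu^j\ge|z_1|^j/8$ for some integer $j\in[1,24S]$.*

We use these to show that $\rho_\pi$ repels the zeros of every $L_{\pi\sigma}$. The two-step use of power sums follows Thorner [23], and the first step goes back to Moreno [16].

**Lemma 4.** *Let $\pi\in\mathcal E$, and let $\rho_0=\beta_0+i\gamma_0\ne\rho_\pi$, with $|\gamma_0|\le T$, be a non-trivial zero of $L_{\pi\sigma}$ for some $\sigma\in\mathfrak F(Q)$. Then*
$$
\eta_\pi\gg Q^{-C(1-\beta_0)}.\tag{3.1}
$$

*Proof.* Put $\eta=\eta_\pi$, $r=\max(1-\beta_0,1/\mathcal L)$ and $h=r\mathcal L\ge1$. It suffices to show that $\eta\ge e^{-Ch}$. For $r\ge10^{-5}$ this follows from (2.2), so we assume $r<10^{-5}$.

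If $\pi^*=\pi$, put $D=L_{\pi\pi}$, $H=L_{\pi\sigma}$ and $d=1$. Otherwise put $d=2$ and
$$
\begin{aligned}
D(s)&=L_{\pi\pi}(s)L_{\pi^*\pi^*}(s)L_{\pi\pi^*}(s+i\gamma_\pi)L_{\pi^*\pi}(s-i\gamma_\pi),\\
H(s)&=L_{\pi\sigma}(s)L_{\pi^*\sigma}(s-i\gamma_\pi).
\end{aligned}
$$
By (b), the coefficients of $-D'/D$ and $-H'/H$ satisfy
$$
\Lambda_D(\mathfrak n)\ge0,\qquad|\Lambda_H(\mathfrak n)|^2\le\Lambda_D(\mathfrak n)\Lambda_{\sigma\sigma}(\mathfrak n).\tag{3.2}
$$
The only pole of $D$ is at $s=1$, of order $d$, and $D$ has at least $d$ zeros at $\beta_\pi$. Let $Z$ be the multiset of all zeros of $D$ with $d$ copies of $\beta_\pi$ removed.

Suppose first that some $w\in Z$ has $|w-1|\le10^5r$. We apply Lemma 3 (ii) to the numbers $(2-w)^{-2}$, $w\in Z$. Here $|z_1|\ge(1+10^5r)^{-2}\ge\frac14$, so Lemma 2 gives $S\ll\mathcal L$. For the resulting $j\ll\mathcal L$, use (2.5) with $s=2$ and $m=2j$, together with $\Lambda_D\ge0$. We get
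$$
\tfrac18(1+10^5r)^{-2j}\le d\big(1-(2-\beta_\pi)^{-2j}\big)\le2dj(1-\beta_\pi)\ll\eta .
$$
Thus $\eta\ge e^{-Ch}$ in this case.

Suppose next that $|w-1|>10^5r$, and hence $|1+r-w|>10^5r$, for all $w\in Z$. For $G=D,H$ or $L_{\sigma\sigma}$ and $m\ge2$, write
$$
P_m(G;s)=\frac{r^m}{(m-1)!}\sum_{\mathfrak n}\Lambda_G(\mathfrak n)\frac{(\log \mathrm N\mathfrak n)^{m-1}}{\mathrm N\mathfrak n^s}.
$$
Since $(1-\beta_\pi)/r\le\eta$, formula (2.5) and Lemma 2 give
$$
P_m(D;1+r)\ll m\eta/h+h\,10^{-5m},\qquad P_m(L_{\sigma\sigma};1+r)\ll h.
$$
Put $s_0=1+r+i\gamma_0$. By (3.2) and the Cauchy–Schwarz inequality,
$$
P_m(H;s_0)\ll(m\eta)^{1/2}+h\,200^{-m}.\tag{3.3}
$$

We now express $P_m(H;s_0)$ by (2.5). The function $H$ is entire unless $\sigma\in\{\pi,\pi^*\}$. If $\sigma=\pi$, it has a simple pole at $1$ and a zero at $\beta_\pi$. If $\sigma=\pi^*$, it has a simple pole at $1+i\gamma_\pi$ and a zero at $\rho_\pi$. In either case the pole and the zero together contribute at most $m(1-\beta_\pi)/r\le m\eta$ in absolute value, and we discard them. The zero $\rho_0$ remains.

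By Lemma 2, the remaining zeros with $|s_0-w|>200r$ contribute $O(h\,200^{-m})$. The same lemma shows that only $O(h)$ zeros have $|s_0-w|\le200r$. Among these is $\rho_0$, for which $|r/(s_0-\rho_0)|\ge\frac12$. Apply Lemma 3 (i) to the corresponding numbers $r/(s_0-w)$, with $K=\lceil Ch\rceil$. In view of (3.3), there is an $m\in[K,2K]$ such that
$$
100^{-m}\ll m\eta^{1/2}+h\,200^{-m}.
$$
The implied constant is independent of $K$. For $C$ large, the last term is therefore absorbed by the left side, and $\eta\ge e^{-Ch}$ follows after enlarging $C$. ∎

We now fix the parameters for Theorem 1. By (2.2), there is a constant $B\ge1$ such that $1-\beta\ge Q^{-B}$ for all zeros with $|\gamma|\le Q^2$. We put
$$
U=Q^{B+2n+3},\qquad T=U^3,\qquad G_{\pi\sigma}=\sum_{x<\mathrm N\mathfrak p\le x+y}\lambda_\pi(\mathfrak p)\overline{\lambda_\sigma(\mathfrak p)}\log \mathrm N\mathfrak p.\tag{3.4}
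$$

**Lemma 5.** *Under (1.1), we have*
$$
G_{\pi\sigma}=\int_x^{x+y}\Big(\delta_{\pi\sigma}-\sum_\rho u^{\rho-1}\Big)du+O(x/U),\tag{3.5}
$$
*where $\rho$ runs over the non-trivial zeros of $L_{\pi\sigma}$ with $\beta\ge\frac12$ and $|\gamma|\le T$.*

*Proof.* Let $g$ be smooth and supported in $[x/2,3x]$, with $0\le g\le1$ and $\int|g''|\ll U/x$. For $-1\le\mathrm{Re}\,s\le2$, its Mellin transform satisfies
$$
\hat g(s)\ll x^{\mathrm{Re}\,s}\min\big(1,\,U(1+|\mathrm{Im}\,s|)^{-2}\big).
$$
Integrate $-\hat g\,L'_{\pi\sigma}/L_{\pi\sigma}$ along $\mathrm{Re}\,s=2$. Move the contour to a vertical line in $-1\le\mathrm{Re}\,s\le-\frac12$ at distance $\gg1$ from the trivial zeros. By the functional equation, the new integral is $O(U\mathcal L)$.

The trivial zeros contribute $O(x^{1-\kappa})$, the zeros with $|\gamma|>T$ contribute $O(xU\mathcal L/T)$, and the other zeros with $\beta<\frac12$ contribute $O(x^{1/2}T\mathcal L)$. By (2.1), replacing $\Lambda_{\pi\sigma}$ by $\Lambda a_\pi\overline{a_\sigma}$ at the ramified primes costs $O(x^{1-\kappa}\mathcal L)$. For $A$ large we therefore have
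$$
\sum_{\mathfrak n}\Lambda(\mathfrak n)a_\pi(\mathfrak n)\overline{a_\sigma(\mathfrak n)}g(\mathrm N\mathfrak n)=\int g(u)\Big(\delta_{\pi\sigma}-\sum_\rho u^{\rho-1}\Big)du+O(x/U).\tag{3.6}
$$

By (2.3) and partial summation, $\sum_\sigma\sum_\rho(x/2)^{\beta-1}\ll1$. Taking $\sigma=\pi$ in (3.6), we see that any subinterval of $[x,2x]$ of length $x/U$ contributes $O(x/U)$ to $\sum\Lambda|a_\pi|^2$. By the Cauchy–Schwarz inequality, (3.6) thus remains valid when $g$ is the indicator function of $(x,x+y]$.

The same bounds show that, for the interval $(x,2x]$, the Hermitian matrix on the left of (3.6) has absolute row sums $O(x)$. Hence
$$
\sum_{x<\mathrm N\mathfrak n\le2x}\Lambda(\mathfrak n)\Big|\sum_{\pi\in\mathfrak F(Q)}b_\pi a_\pi(\mathfrak n)\Big|^2\ll x\|b\|^2.\tag{3.7}
$$

It remains to show that the powers $\mathfrak p^k$, $k\ge2$, with norm in $(x,2x]$ contribute $O(x/U)$ to $\sum\Lambda|a_\pi|^2$. By (2.1), those with $k>2/\kappa$ contribute $O(x^{1-\kappa/2})$. For each of the finitely many other $k$ we use a power sieve, as Jiang [12] does.

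Choose $R=\lceil U\rceil$ rational primes $l\le U^2$ with $l\equiv1\pmod k$, above which neither $F$ nor $\pi$ ramifies. Let $\chi_l$ be a Dirichlet character of order $k$ modulo $l$. The representations $\pi\otimes(\chi_l\circ \mathrm N)$ are distinguished by their ramification, and they lie in $\mathfrak F(Q^C)$. After enlarging $A$, we may apply (3.7) to them, with $Q^C$ in place of $Q$. This gives
$$
\sum_{x<\mathrm N\mathfrak n\le2x}\Lambda(\mathfrak n)|a_\pi(\mathfrak n)|^2\Big|\sum_l\chi_l(\mathrm N\mathfrak n)\Big|^2\ll xR.
$$
The inner sum is at least $R-1$ when $\mathfrak n=\mathfrak p^k$. These terms therefore contribute $O(x/R)$, as required. ∎

## 4. Proofs of theorems

*Proof of Theorem 3.* The first assertion is Lemma 1. For $\pi\notin\mathcal E$, the bound (1.8) follows from (2.3). If $\pi\in\mathcal E$ and $N^*_\pi(\alpha)\neq0$, then Lemma 4 gives $1\ll\eta_\pi Q^{C(1-\alpha)}$. Multiplying (2.3) by this inequality yields (1.8). ∎

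*Proof of Theorem 1.* We take $T$ as in (3.4). Put $I_\pi=\int_x^{x+y}u^{\rho_\pi-1}du$ for $\pi\in\mathcal E$, and $I_\pi=0$ otherwise. Let $m_\pi=y-|I_\pi|$. We claim that
$$
m_\pi\ge y\max\big(\tfrac12\eta_\pi,\,Q^{-B}\big).\tag{4.1}
$$
This is clear for $\pi\notin\mathcal E$. For $\pi\in\mathcal E$, we have $|I_\pi|\le yx^{\beta_\pi-1}\le ye^{-\eta_\pi}$, so $m_\pi\ge\frac12y\eta_\pi$. If $|\gamma_\pi|\le Q^2$, this is at least $yQ^{-B}$, by the choice of $B$. If $|\gamma_\pi|>Q^2$, direct integration gives $|I_\pi|\le3x/Q^2\le y/2$. This proves (4.1).

Since $I_{\pi^*}=\overline{I_\pi}$, the number $M(b)$ is real, and
$$
\sum_\pi m_\pi|b_\pi|^2\le M(b)\le2y\|b\|^2.\tag{4.2}
$$
The bounds in (1.3) follow.

Now consider the Hermitian matrix
$$
R_{\pi\sigma}=G_{\pi\sigma}-\delta_{\pi\sigma}y+\delta_{\pi^*\sigma}I_\pi,
$$
where the last term is omitted for $\pi\notin\mathcal E$. By Lemma 5,
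$$
\sum_\sigma|R_{\pi\sigma}|\ll y\sum_\rho x^{\beta-1}+Q^{2n+1}x/U,
$$
with $\rho$ running over the zeros counted by $N_\pi^*(\frac12)$. The last term is at most $yQ^{-B-1}$.

Put $\xi=\log x/\mathcal L$; we may assume $\xi\ge2\omega$. All the zeros in the sum have $(1-\beta)\mathcal L\ge a$, so Theorem 3 gives
$$
\sum_\rho x^{\beta-1}\ll\eta_\pi\,\xi\int_a^\infty e^{-(\xi-\omega)v}dv\ll\eta_\pi e^{-a\xi}.
$$
With (4.1), we conclude that
$$
\sum_\sigma|R_{\pi\sigma}|\ll\Delta\,m_\pi\qquad\text{for every }\pi\in\mathfrak F(Q).\tag{4.3}
$$

The left side of (1.2) equals $M(b)+\sum b_\pi\overline{b_\sigma}R_{\pi\sigma}$. Using $2|b_\pi b_\sigma|\le|b_\pi|^2+|b_\sigma|^2$, and then (4.3) and (4.2), we obtain
$$
\Big|\sum_{\pi,\sigma}b_\pi\overline{b_\sigma}R_{\pi\sigma}\Big|\le\sum_\pi|b_\pi|^2\sum_\sigma|R_{\pi\sigma}|\ll\Delta M(b).
$$
This proves the theorem. ∎

*Proof of the Corollary.* For $A$ large, the sum in (1.2) is $\gg xQ^{-B-1}\|b\|^2$. By (2.1), each of its terms is $\ll Q^{2n+1}x^{1-\kappa}(\log x)\|b\|^2$. The number of non-zero terms is therefore $\gg x^\kappa Q^{-B-2n-2}/\log x$, which exceeds $x^{\kappa/2}$ for $A$ large. For the second assertion, let $b_\pi$ be the difference of the multiplicities of $\pi$ in the two sums. ∎

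*Proof of Theorem 2.* The forms $V$ are unramified at every prime. Hence none is dihedral, and no two are twists of each other. Thus $\mathrm{sym}^2V$ is cuspidal on $\mathrm{GL}_3$ by [6], and $V\boxtimes W$ is cuspidal on $\mathrm{GL}_4$ for $V\ne W$ by [19].

By the multiplicity one theorem of [19], $\mathrm{sym}^2V$ determines $V$. The exterior squares of the Satake parameters of $V\boxtimes W$ are the parameters of $\mathrm{sym}^2V\boxplus\mathrm{sym}^2W$. So, by uniqueness of isobaric decompositions, $V\boxtimes W$ determines the pair $\{V,W\}$.

Let $\mathcal S$ consist of all the representations $V$, $\mathrm{sym}^2V$ and $V\boxtimes W$ with $V\neq W$, and let $\mathbf 1$ be the trivial character. Let $\chi$ run over the primitive characters of conductor dividing $q$. The twists $\Pi\otimes\chi$, with $\Pi\in\mathcal S\cup\{\mathbf 1\}$, are distinct, because the ramification determines $\chi$. They lie in $\mathfrak F(Q^C)$ with $n=4$. We apply the preceding results to this family, adjusting $A$ and $c$ in (1.1).

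The family is closed under taking contragredients. Hence, if $\mathbf 1\in\mathcal E$, Lemma 1 shows that $\mathbf 1^*$ is self-dual and $\rho_{\mathbf 1}$ is real. For $\Pi\in\mathcal S$, the function $L(s,\Pi\otimes\chi)$ has no real zero exceeding $1-c/\mathcal L$. This is proved in [8], [2] and [20] for the degrees two, three and four respectively. If $a$ is small, $\mathbf 1^*$ is therefore none of these twists.

Call $q$ *exceptional* if $\mathbf 1^*$ is a character $\chi_1$ of conductor dividing $q$. Such a $\chi_1$ is real, and it is non-trivial because $\zeta(s)$ has no zero in $(0,1)$. Put $Y=y-\chi_1(\ell)I_{\mathbf 1}$ if $q$ is exceptional, and $Y=y$ otherwise. In both cases $Y\ge m_{\mathbf 1}$. By the orthogonality of characters and (4.3) with $\pi=\mathbf 1$,
$$
\Theta=\big(1+O(\Delta)\big)\frac Y{\varphi(q)},\qquad \sum_{\Pi\in\mathcal S}|\langle\lambda_\Pi\rangle|\ll\Delta.\tag{4.4}
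$$
Since $\tau_V^2=1+\lambda_{\mathrm{sym}^2V}$ and $\tau_V\tau_W=\lambda_{V\boxtimes W}$ at primes, this proves (1.4), and (1.5) follows.

Let now $b$ be real, with $\|b\|=1$. We have just shown that
$$
\langle\Phi\rangle\ll\Delta,\qquad\langle\Phi^2\rangle=1+O(\Delta).\tag{4.5}
$$
To bound the fourth moment, write $\Phi^2=\sum e_\Pi\lambda_\Pi$, where $\Pi$ runs over $\mathbf 1$, the symmetric squares and the tensor products. Then $\|e\|^2\le3$. Apply Theorem 1 to the vector whose entry at $\Pi\otimes\chi$ is $e_\Pi\bar\chi(\ell)/\varphi(q)$. The left side of (1.2) is $\Theta\langle\Phi^4\rangle$. If $q$ is not exceptional, the main term is at most $6y/\varphi(q)\ll\Theta$.

Suppose that $q$ is exceptional. For each $\Pi$ occurring in $\Phi^2$, the function $L(s,\Pi\times(\Pi\otimes\chi_1))$ is $L(s,\chi_1)$ times a product of functions of the types
$$
L(s,\mathrm{sym}^2V\otimes\chi_1),\quad L(s,\mathrm{sym}^4V\otimes\chi_1),\quad L\big(s,\mathrm{sym}^2V\times(\mathrm{sym}^2W\otimes\chi_1)\big).
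$$
These are entire, since the symmetric powers are automorphic [6], [13] and unramified, while $\chi_1$ is ramified. By Lemma 1, we then have $(\Pi\otimes\chi)^*=\Pi\otimes\chi\chi_1$, with the zero $\rho_{\mathbf 1}$. The main term is consequently $\|e\|^2Y/\varphi(q)\ll\Theta$.

Thus $\langle\Phi^4\rangle\ll1$ in both cases. Hölder's inequality gives
$$
\langle|\Phi|\rangle\ge\langle\Phi^2\rangle^{3/2}\langle\Phi^4\rangle^{-1/2}\gg1.
$$
When $\Delta$ is small enough, (4.5) shows that the positive and the negative part of $\Phi$ each have mean at least $2c$. By the Cauchy–Schwarz inequality, each exceeds $c$ on a set of weight $\gg1$. The weights $\log p$ are comparable throughout $\mathcal P$, so the proof is complete. ∎

## 5. Concluding Remarks

(i) The problem singled out in [17] is to find, for the $L$-functions of cusp forms, an analogue of Littlewood's zero-free region. This would give (1.6) for a single eigenform. We have not solved that problem. For one form and $q=1$, formula (1.5) returns the theorem of [17], whose error $e^{-c/\theta}$ does not tend to zero for fixed $\theta$. What (1.4) shows is that any failure is confined to boundedly many forms: on a given interval, all but $O(1/\varepsilon)$ eigenforms of conductor at most $x^\theta$ satisfy $|\langle\tau_V^2\rangle-1|\le\varepsilon$.

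(ii) For $n=1$ and $F=\mathbb Q$, Theorem 1 is a form of Gallagher's prime number theorem [5], and (1.8) corresponds to Bombieri's density estimate [3].

After [17], short intervals in higher degree were studied by Akbary–Trudgian [1], Lemke Oliver–Thorner [14] and Humphries–Thorner [10]. The last of these works is unconditional in every degree, and Jiang [12] passed from prime powers to primes. The results of [10] and [12] concern $L_{\pi\pi}$, that is, vectors $b$ with one non-zero entry.

For general pairs, the known zero-free regions are of Siegel's or Tatuzawa's type; see Harcos–Thorner [7] and Thorner [23]. The resulting prime number theorem in [23] requires $\log x$ to exceed a power of the conductor. Theorem 1 needs only that $x$ exceed such a power, because it keeps the exceptional zeros in the main term.

(iii) The new points are the two-sided formula (1.2) for arbitrary $b$ and the consequences drawn from it. They rest on the pairing of Lemma 1 and on the weighted row bound (4.3). The underlying density estimate, the power sum argument and the power sieve come from [18], [16], [23] and [12], as indicated above. When $q=1$, the bound (1.4) does not need zero repulsion, and the earlier density theorem of Thorner–Zaman [24] for standard $L$-functions could replace (2.3) in its proof.

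(iv) The Corollary extends the effective multiplicity one theorems of Moreno [16] and Brumley [4] from two representations to arbitrary linear relations, and from initial segments to short intervals. By duality, every function on $\mathfrak F(Q)$ is the system of eigenvalues of a linear combination of Hecke operators at the primes of any one such interval.

Sono [21] has shown, under a hypothesis at the ramified and archimedean places, that a zero-free half-plane for a Rankin–Selberg family is equivalent to a lower bound with power-saving error for the least eigenvalue of a smoothed version of $(G_{\pi\sigma})$. Theorem 1 determines the eigenvalues of $(G_{\pi\sigma})$ unconditionally, but only up to the factor $1+O(\Delta)$.
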